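# Absence of Self-Tuning for General Brane Networks in Six Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider six-dimensional gravity with bulk scalars, a magnetic flux, and an arbitrary network of 4-branes and 3-branes. No symmetry or ansatz is imposed on the extra dimensions. For regular compact networks, we prove that the values of any one tension which admit a Minkowski vacuum form a set of Hausdorff dimension zero. The set is countable if the couplings are analytic. The theorem fails for couplings with only finitely many derivatives. For de Sitter and anti-de Sitter intersections, the same method shows that the four-dimensional vacuum energy is never an integration constant. We also prove that, without flux and with non-negative bulk potential and tensions, every flat vacuum containing a 4-brane is singular. If a semi-infinite 4-brane has tension at least $V_0$, each of its points lies within a distance $6\pi/(\kappa^2V_0)$ of the singularity.

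## I. Introduction

The vacuum energy of the Standard Model is expected to exceed the observed value by many orders of magnitude. Weinberg argued that finitely many four-dimensional scalars cannot cancel it without a fine-tuning [1].

Extra dimensions seemed to offer a way out, since a brane tension can curve the bulk and leave the brane flat. Five-dimensional solutions of this kind exist for a range of tensions [2]. They are singular, and resolving the singularity restores the tuning [3]. For one scalar in five dimensions, Csáki, Erlich, Grojean and Hollowood showed that non-singular solutions with localized gravity occur only at isolated tensions [4].

Jiang and Li [5] took the question to six dimensions, where 4-branes form junctions and networks. They used a conformally flat metric, straight branes, and one scalar with a particular exponential coupling. Their flat networks have arbitrary tensions but are singular. When they cut one rectangular network off with two more branes, a relation among the tensions appeared. Their analysis leaves open whether bent branes, other topologies or other couplings can remove this relation.

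Later work treated conical 3-branes with flux [6], and found a tuning in the axially symmetric solutions [7,8]. For general compact spaces we know of two arguments. The sum rules [9] give integral constraints, but these involve the unknown fields, which might adjust to satisfy them. Garriga and Porrati [8] argued that one can integrate out the heavy modes and apply Weinberg's argument. They did not construct this reduction, and with moving thin branes and variable cone angles its existence and smoothness need proof. Other proposals use infinite volume, non-standard kinetic terms or global constraints [10], and we do not consider them.

In this paper we settle the compact problem for all regular networks. Our main result, Theorem 2, allows any genus, any graph, any number of scalars and arbitrary smooth potentials. The vacua need not be stable or depend continuously on the tension. We also give a regular compact network with $C^k$ couplings which does self-tune. Hence the theorem cannot follow from the sum rules or from counting parameters alone. Theorem 1 extends the singularity found in [5] to all networks with non-negative tensions, and Theorem 3 treats curved intersections.

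Several tools are borrowed. The effective potential is a version of that of Douglas [11]. Finite-dimensional reduction followed by the Morse–Sard theorem is a classical method [12]. Related reductions are known for smooth Einstein metrics [13] and for networks in a fixed geometry [14]. Our contribution is the reduction for gravitating networks, where the metric, the branes and the cone angles vary together. Theorem 1 uses Pogorelov's method for stable minimal surfaces, in the form given in [15].

## II. General Brane Junctions and Networks

We set $\kappa=1$ and take

$$
S=\int d^6x\sqrt{-G}\Big[\tfrac12R-\tfrac12\mathcal G_{ab}\,\partial\phi^a\!\cdot\!\partial\phi^b-U-\tfrac14ZF^2\Big]-\sum_e\int d^5x\sqrt{-G_e}\,V_e-\sum_v\int d^4x\sqrt{-G_v}\,\lambda_v. \tag{1}
$$

The couplings $\mathcal G_{ab}>0$, $Z>0$, $U$, $V_e$ and $\lambda_v$ are $C^\infty$ functions of finitely many real scalars. The metric is

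$$
ds^2=e^{2A}ds_4^2+g,\qquad {\rm Ric}_4=3H^2g_4, \tag{2}
$$

where $H^2$ may have either sign. Here $g$ is a metric on a connected oriented surface $\Sigma$ without boundary. The 4-branes are the edges $e$ of a locally finite graph $\Gamma\subset\Sigma$. The 3-branes are its vertices $v$, which may be isolated or tensionless. Orbifolds such as $S^1/Z_2\times S^1/Z_2$ are treated on their covering surface.

For compact $\Sigma$ with total flux $N$, the Maxwell equation gives

$$
F=\frac{Ne^{-4A}}{ZJ}\,d{\rm vol}_g,\qquad J=\int_\Sigma\frac{e^{-4A}}{Z}\,d{\rm vol}_g,\qquad Q\equiv\tfrac12ZF^2=\frac{N^2e^{-8A}}{ZJ^2}. \tag{3}
$$

Let $K$ be the Gauss curvature of $g$. The remaining bulk equations are

$$
\Delta A+4|\nabla A|^2=3H^2e^{-2A}-\tfrac12U+\tfrac14Q, \tag{4}
$$

$$
Kg-4(\nabla dA+dA\otimes dA)=\mathcal G_{ab}\,d\phi^a\otimes d\phi^b+(\tfrac12U+\tfrac34Q)g, \tag{5}
$$

$$
\Delta\phi^a+\Gamma^a_{bc}\nabla\phi^b\!\cdot\!\nabla\phi^c+4\nabla A\!\cdot\!\nabla\phi^a=\partial^aU+\tfrac12Q\,\partial^a\ln Z, \tag{6}
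$$

where $\Gamma^a_{bc}$ are the Christoffel symbols of $\mathcal G$. The trace of (5), combined with (4), gives

$$
K=-6|\nabla A|^2+\tfrac12|\nabla\phi|^2+6H^2e^{-2A}-\tfrac12U+\tfrac54Q. \tag{7}
$$

On an edge let $n$ be a unit normal and $k={\rm div}\,n$ the geodesic curvature. Brackets denote the jump in the direction of $n$, and a bar denotes the average of the two sides. The junction conditions are

$$
[k]=[\partial_nA]=-\tfrac14V_e,\qquad[\partial_n\phi^a]=\partial^aV_e. \tag{8}
$$

The jump of the $nn$ Einstein equation is $[6(\partial_nA)^2+4k\,\partial_nA]=\frac12[|\partial_n\phi|^2]$. With (8) it becomes the equation of motion of the brane,

$$
V_e\,(\bar k+4\overline{\partial_nA})+\partial_aV_e\,\overline{\partial_n\phi^a}=0. \tag{9}
$$

At a vertex with cone angle $2\pi(1+\beta_v)$ we have

$$
-2\pi\beta_v=\lambda_v,\qquad\partial_a\lambda_v=0. \tag{10}
$$

The second condition expresses the absence of a logarithmic divergence in $\phi$.

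We call a solution a **regular vacuum** if it has the following properties.

1. Away from the vertices, in isothermal coordinates, the edges are smooth. The fields $g,A,\phi$ are continuous, and smooth up to each edge from either side.
2. Near a vertex there is a complex coordinate $w$ with $g=e^{2u}|w|^{2\beta_v}|dw|^2$ and $\beta_v>-1$. The functions $u,A,\phi$ belong to the Sobolev space $W^{1,p}$ for some $p>2$. The edges are $C^{1,\alpha}$ arcs, for some $\alpha>0$, leaving $w=0$ in distinct directions.
3. The tension $V_e(\phi)$ has no zero on the closed edge $e$. It may have either sign.

Bounded gradients satisfy the Sobolev condition, and so do the mild power singularities that corners can produce.

Equations (4), (6) and (7), with the line sources given by (8), hold as distributions on all of $\Sigma$. The only source at a vertex is the curvature atom $\lambda_v$. Indeed, cutting a test function off at distance $\epsilon$ from a vertex changes the gradient terms by $O(\epsilon^{1-2/p})$, and the other terms are integrable.

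## III. Singularities of the Self-Tuning Networks

We first allow $\Sigma$ to be non-compact. Singular points are removed from it, so a singularity appears as metric incompleteness. Let $r$ be the distance from a point $o$, and let $|D_R|$ be the area of the ball $D_R=\{r<R\}$.

**Theorem 1.** *Consider a regular vacuum with $H=0$, $F=0$, $U\ge0$, $V_e>0$ and $\lambda_v\ge0$. If $\Sigma$ is non-compact and $\overline{D_R}$ is compact, then*

$$
\frac{|D_R|}{2R^2}+\int_{\Gamma\cap D_R}V\Big(1-\frac rR\Big)^2ds+\sum_{v\in D_R}\lambda_v\Big(1-\frac{r(v)}R\Big)^2\le2\pi. \tag{11}
$$

*Moreover:*

*(a) If a chain of 4-branes with $V\ge V_0>0$ starts at $o$ and leaves every compact set, there is a singularity within distance $6\pi/V_0$ of $o$.*

*(b) If $\Sigma$ is complete, compact or not, it contains no 4-brane.*

*Proof.* Let $\zeta$ be Lipschitz with compact support. Multiplying (4) by $\zeta^2$ and integrating gives

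$$
\int\zeta^2\big(4|\nabla A|^2+\tfrac12U\big)+\tfrac14\int_\Gamma V\zeta^2=2\int\zeta\,\nabla\zeta\cdot\nabla A .
$$

The right side is at most $2\int\zeta^2|\nabla A|^2+\frac12\int|\nabla\zeta|^2$. Hence

$$
\int\zeta^2\big(2|\nabla A|^2+\tfrac12U\big)+\tfrac14\int_\Gamma V\zeta^2\le\tfrac12\int|\nabla\zeta|^2. \tag{12}
$$

The curvature measure of $g$ is $d\mathcal K=K\,d{\rm vol}+\frac14V\,ds+\sum\lambda_v\delta_v$. From (7), three times (12), and $U\ge0$, we get

$$
\int\zeta^2d\mathcal K\ge-\tfrac32\int|\nabla\zeta|^2+\int_\Gamma V\zeta^2+\sum_v\lambda_v\zeta(v)^2. \tag{13}
$$

Take $\zeta=(1-r/R)_+$, so that $\int|\nabla\zeta|^2=|D_R|/R^2$. On a smooth complete non-compact surface, Lemma 2.3 of [15] gives

$$
\int\zeta^2d\mathcal K\le2\pi-2|D_R|/R^2. \tag{14}
$$

To apply it to $g$, mollify the continuous part of the conformal factor and replace $|w|^{2\beta_v}$ by $(|w|^2+\epsilon^2)^{\beta_v}$ near the vertices. Outside a compact neighbourhood of $\overline{D_R}$, change the metric to make it complete. On $\overline{D_R}$ the distance functions converge uniformly and the area densities converge in $L^1$. The curvature measures converge weakly with bounded mass. So (14) passes to the limit, and with (13) it gives (11).

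In case (a), the chain contributes at least $V_0R/3$ to (11). Thus $\overline{D_R}$ is not compact for $R\ge6\pi/V_0$, and the Hopf–Rinow theorem gives the claim.

For (b) with $\Sigma$ compact, put $\zeta=1$ in (12). Otherwise (11) gives $|D_R|\le4\pi R^2$ for all $R$. Take $\zeta=1$ on $D_R$ and $\zeta=(2-\ln r/\ln R)_+$ outside. Then $\int|\nabla\zeta|^2=O(1/\ln R)$, and (12) forces $\int_\Gamma V=0$. ∎

The compact case of (b) is a known sum rule [9]. The non-compact statements need no assumption about asymptotics or the four-dimensional Planck mass.

## IV. Fine-Tuning of the Compact Networks

We now take $\Sigma$ compact. A *model* consists of the bulk couplings, a countable list of brane species, and a countable set of allowed fluxes $N$. Thus the flux is fixed or quantized. A vacuum may have any genus and any finite number of branes.

We describe a change of vacuum energy by

$$
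V_e\to V_e+\tau f(\phi),\qquad\text{or}\qquad\lambda_v\to\lambda_v+\tau f(\phi),\qquad\text{or}\qquad U\to U+\tau f(\phi), \tag{15}
$$

with $f$ smooth and positive. Several couplings may be shifted together, each with its own positive $f$. We count only vacua in which at least one shifted coupling is present. Self-tuning would mean that flat vacua exist for an interval of $\tau$.

**Theorem 2.** *In any model, the set of $\tau$ for which a regular compact vacuum with $H=0$ exists has Hausdorff dimension zero. In particular, it has measure zero and contains no interval. If all couplings, including $f$, are real analytic, the set is countable.*

We will show that every such $\tau$ is a critical value of one of countably many smooth functions of finitely many variables. We keep $H$ arbitrary until the last step.

### A. Countably many charts

The action is not a smooth function of the brane positions in fixed coordinates, because the fields have kinks on the branes. We therefore begin by putting each vacuum on a fixed cell complex.

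*First, we choose a background metric.* Pick $m\ge1$ auxiliary points off $\Gamma$, with $m$ so large that

$$
a=1-\Big(\chi(\Sigma)+\sum_v\beta_v\Big)\Big/m>0 .
$$

A closed Riemann surface carries a conformal flat metric with any prescribed positive cone angles that satisfy the Gauss–Bonnet relation [16]. Take this metric in the conformal class of $g$, with the physical angles at the vertices and the angle $2\pi a$ at each auxiliary point.

Around each auxiliary point take a small regular $\nu$-gon, with $\nu>2a$ and inradius $L$. Replace its metric by

$$
L^2\big(dr^2+r^2[1+(a-1)b(r)]^2d\vartheta^2\big).
$$

Here $b$ is a fixed smooth function that increases from $0$ near $r=0$ to $1$ for $r\ge\frac12$. We call this cell a *cap*. It is smooth, and a radial map equal to the identity for $r\ge\frac12$ identifies it conformally with the cone it replaces.

The resulting metric $g_0$ is flat near $\Gamma$, apart from the physical cone points. We have $g=e^{2u}g_0$, and we write $X=(A,u,\phi)$. Near a vertex, $\int|\nabla X|_{g_0}^p\,d{\rm vol}_0$ is comparable to $\int|\nabla_wX|^p|w|^{\beta_v(2-p)}d^2w$. By Hölder's inequality, $X\in W^{1,p}(g_0)$ for all $p>2$ close enough to 2.

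*Second, we enclose the branes in rhombi.* Let

$$
\Diamond=\{0\le y\le1,\ |z|\le\ell(y)\},\qquad\ell(y)=c\min(y,1-y),
$$

with $c>0$ rational and small compared with the angles between edges. Cut the edges into short arcs. Each arc then lies in a cell isometric to $(\Diamond,L^2(dy^2+dz^2))$, as a graph

$$
z=\xi(y),\qquad\xi(0)=\xi(1)=0,\qquad|\xi'|<c/2 .
$$

For a fine enough subdivision, the rhombi avoid the caps and the isolated vertices, and meet only at their tips. Also $V_e(\phi)\ne0$ throughout each rhombus of $e$.

Call the vertices of $\Gamma$ and the corners of the rhombi and caps *nodes*. The rest of $\Sigma$ is flat with polygonal boundary. A maximal family of non-crossing geodesic segments between nodes cuts it into Euclidean triangles.

There are only countably many labelled cell complexes of this kind. On each, the background is specified by a finite list $t$: the scale $L$ of each rhombus and cap, the parameter $a$ of each cap, and the remaining side lengths. We let $t$ vary in an open set, so the deficit angles at the nodes also vary.

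Triangles are identified with a fixed triangle by affine maps. Caps are identified with a fixed polygon by stretching the region $r>\frac12$ in $\vartheta$ and in $r$, analytically in $a$ and with constant speed along each side. This gives piecewise smooth metrics $g_t$ on a fixed complex, analytic in $t$ with values in $L^\infty$.

*Third, we straighten the branes.* On each rhombus define

$$
\Phi_\xi(y,z)=\Big(y,\ z+\xi(y)\big(1-|z|/\ell(y)\big)\Big), \tag{16}
$$

and let $\Phi_\xi$ be the identity elsewhere. Since $|\xi|\le\ell/2$, this map is bi-Lipschitz. It sends the diagonal $z=0$ to the brane. Since $|\xi|/\ell\le\|\xi'\|_\infty/c$, the map $\xi\mapsto D\Phi_\xi$ is affine and continuous from $C^1$ to $L^\infty$. Therefore

$$
\gamma=\Phi_\xi^*g_t
$$

is analytic in $(\xi,t)$ with values in $L^\infty$, when $\xi$ is given the $C^1$ norm. So is the brane line element $ds_\gamma=L\sqrt{1+\xi'^2}\,dy$. We pull $X$ back by $\Phi_\xi$ and keep its name.

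Let $c^{j,\alpha}$ be the closure of the smooth functions in $C^{j,\alpha}[0,1]$. It is separable and contains $C^{j,\alpha'}$ for every $\alpha'>\alpha$. A *chart* consists of a labelled complex, an allowed flux, and rational numbers $p>2$ and $0<\alpha<1-2/p$. Its points are

$$
x=(X,\xi,t),\qquad X\in W^{1,p},\qquad\xi\in c^{1,\alpha}\ \text{on each rhombus}.
$$

There are countably many charts, and each is an open subset of a separable Banach space. Every regular compact vacuum lies in one of them, with $p$ as close to 2 as we wish.

For $p>2$, both $W^{1,p}$ and $c^{0,\alpha}$ are Banach algebras of continuous functions. Composition with a smooth or analytic function is a smooth or analytic map on them. This gives all the smoothness statements below.

### B. The effective potential

On a chart define

$$
\begin{aligned}
E={}&\int e^{4A}\Big(-4\nabla A\!\cdot\!\nabla u-6|\nabla A|^2+\tfrac12|\nabla\phi|^2+e^{2u}U\Big)d{\rm vol}_\gamma-\int e^{4A}d\mu_t\\
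&+\frac{N^2}{2J}+\sum_e\int e^{4A+u}V_e\,ds_\gamma+\sum_v\lambda_ve^{4A(v)},\\
P={}&\int e^{2A+2u}d{\rm vol}_\gamma .
\end{aligned} \tag{17}
$$

Contractions use $\gamma$. The measure $\mu_t$ is the curvature measure of $g_t$. It consists of the deficit angles at the nodes and a bounded density on the caps, all analytic in $t$.

The action per unit four-volume is $-(E-6H^2P)$, and $P=M_{pl}^2$. Both $E$ and $P$ are smooth, and they are analytic if the couplings are. By (15),

$$
E=E_0(x)+\tau E_1(x),\qquad E_1>0. \tag{18}
$$

**Lemma 1.** *At a regular compact vacuum, $d_xE=6H^2d_xP$ and $E=3H^2P$.*

*Proof.* We show that $I=E-6H^2P$ is stationary in each variable.

*Variation of $X$.* The Euler–Lagrange equations are linear combinations of (4), (6) and (7), with the line sources (8). The terms at the vertices cancel by (10). The other nodes have no deficit at the vacuum.

*Variation of $\xi$.* In a flat rhombus, this transports the brane and the fields along a Lipschitz vector field $Y$ that vanishes on $\partial\Diamond$. Let $\mathcal L$ be the bulk density of $I$, with the flux term linearized in $J$. Put

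$$
\pi^i=\frac{\partial\mathcal L}{\partial(\partial_iX)},\qquad T^i{}_j=\mathcal L\,\delta^i_j-\pi^i\!\cdot\partial_jX,\qquad B=e^{4A+u}V_e .
$$

With $\mathbf l$ the unit tangent of the brane,

$$
\delta I=\int T^i{}_j\,\partial_iY^j+\int B\,\mathbf l\cdot\partial_sY\,ds .
$$

We may cut $Y$ off near the tips. It vanishes there, so its gradient stays bounded, and $T$ is integrable. Now integrate by parts. The bulk equations give $\partial_iT^i{}_j=0$, and (8) reads $[\pi^n]=\partial B/\partial X$.

On the brane, the coefficient of the tangential part of $Y$ is $[\pi^n]\cdot\partial_sX-\partial_sB=0$. The coefficient of the normal part is

$$
\tfrac12[\pi^n\!\cdot\partial_nX]+Bk_0=\overline{\partial_nB}+Bk_0,
$$

where $k_0$ is the curvature of the brane in the flat metric. This vanishes by (9), because $e^uk=k_0+\partial_nu$.

*Variation of $t$.* Undo (16), so that the background changes by $\delta g_t$ with the fields and branes fixed. This variation is piecewise smooth, and it changes the length of a common side equally in the two adjacent cells. Formula (17) extends to all such metrics if $\mu$ includes the mismatch of geodesic curvature along the sides. Its first variation is linear in $\delta g_t$. We split $\delta g_t$ by a partition of unity into three parts.

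The first part is supported inside the rhombi, away from the nodes. It is conformal, so it is equivalent to a variation of $u$ and contributes zero.

The second part is supported away from the nodes and branes, where the vacuum is smooth. Its bulk contribution vanishes by Einstein's equations. Each cell also gives a Gibbons–Hawking term proportional to $\int\partial_ne^{4A}\,\delta(ds)$, and these cancel between adjacent cells.

The third part is $\zeta_\epsilon\,\delta g_t$, where $\zeta_\epsilon$ is a cutoff at scale $\epsilon$ around a node. It changes the curvature by $O(\epsilon^{-2})$ on an area $O(\epsilon^2)$, the geodesic curvatures by $O(\epsilon^{-1})$ on a length $O(\epsilon)$, and the angles by $O(1)$. Thus $\delta\mu$ has bounded total variation. Its total mass is zero by Gauss–Bonnet. Since $A$ is continuous, $\int e^{4A}d(\delta\mu)\to0$. The other terms of $\delta I$ are bounded by a constant times $\epsilon+\int_{{\rm supp}\,\zeta_\epsilon}|\nabla X|^2$, which also tends to zero. Hence $\delta I=0$.

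Finally, adding a constant $A_0$ to $A$ multiplies $E$ by $e^{4A_0}$ and $P$ by $e^{2A_0}$. Stationarity in this direction gives $4E=12H^2P$. ∎

### C. Reduction to finitely many variables

**Lemma 2.** *Every regular compact vacuum has a representative $(x,\tau,H^2)$ in some chart with the following property. All vacua in a neighbourhood of it lie on one finite-dimensional smooth submanifold $M$. If the couplings are analytic, $M$ is analytic.*

*Proof.* We construct a smooth map $\mathcal F=(\mathcal F_1,\mathcal F_2)$ that vanishes on vacua and has Fredholm derivative. Its zero set may contain other points as well.

*The fields.* Equations (4), (6), (7) and (8) have the form

$$
\Delta_\gamma X=q+\sum_ej_e\,\delta_e,\qquad j_e=e^u\big(-\tfrac14V_e,\,-\tfrac14V_e,\,\partial^aV_e\big).
$$

Here $q$ is a quadratic form in $\nabla X$ plus terms without derivatives. It is a smooth function of $(x,\tau,H^2)$ with values in $L^{p/2}$. Let $p'=p/(p-1)$, and define $\mathcal F_1\in W^{-1,p}=(W^{1,p'})^*$ by

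$$
\mathcal F_1(\eta)=\int(\nabla X\cdot\nabla\eta+q\eta)\,d{\rm vol}_\gamma+\sum_e\int j_e\,\eta\,ds_\gamma. \tag{19}
$$

Functions that vanish near the nodes are dense in $W^{1,p'}$, since $p'<2$. So $\mathcal F_1=0$ on vacua.

Meyers' theorem [17] applies to bounded measurable uniformly elliptic coefficients. Used in bi-Lipschitz coordinate patches, it shows that $1-\Delta_\gamma:W^{1,p}\to W^{-1,p}$ is invertible for $2\le p<p_0(\gamma)$. We choose the chart with $p<p_0$.

The embeddings $L^{p/2}\subset W^{-1,p}$ and $W^{1,p}\subset C^0$ are compact for $p>2$. Hence $D_X\mathcal F_1$ is invertible up to a compact operator. Also $D_\xi\mathcal F_1$ is compact, because $\mathcal F_1$ is smooth in the $C^1$ norm of $\xi$ and $c^{1,\alpha}\subset C^1$ is compact.

*The branes.* On a rhombus put

$$
\psi=u+4A+\ln|V_e(\phi)|,\qquad h_e=-\frac58V_e+\frac{\partial_aV_e\,\partial^aV_e}{2V_e}.
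$$

Let $n$ point into the upper half $\Diamond^+$. By (8) and (9), $k_0+\partial_n\psi=e^uh_e$ on the upper side. Since $k_0\,ds_\gamma=-d\arctan\xi'$, this is

$$
d\arctan\xi'=(\partial_n\psi-e^uh_e)\,ds_\gamma. \tag{20}
$$

A general $W^{1,p}$ function has no normal derivative on the brane, so we rewrite (20) with bulk integrals. The chain rule and the bulk equations give $\Delta_\gamma\psi=q_\psi$ in $\Diamond^+$, where $q_\psi\in L^{p/2}$ is an expression of the same kind as $q$.

Let $\omega(y,z)$ be a smooth function of the polar angle in the upper half-plane. Choose it equal to 1 near the positive $y$-axis and to 0 outside the wedge $z<cy$. For $0\le s\le1$ set

$$
\eta_s(y,z)=\omega(y,z)\,\omega(s-y,z).
$$

This function is supported in $\Diamond^+$. Its trace is the indicator of $(0,s)$ on the diagonal, and zero on the two upper sides. We claim that

$$
\|\eta_s-\eta_{s'}\|_{W^{1,p'}}\le C|s-s'|^{1-2/p}. \tag{21}
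$$

Put $\delta=|s-s'|$, and let $r_0,r,r'$ be the distances to $(0,0),(s,0),(s',0)$. For $r\le2\delta$, the gradient of the difference is at most $C(1/r_0+1/r+1/r')$. For $r>2\delta$, it is at most $C\delta(r^{-2}+(rr_0)^{-1})$. As $1<p'<2$, both bounds have $L^{p'}$ norm $O(\delta^{2/p'-1})$. Since $2/p'-1=1-2/p$, the Poincaré inequality gives (21).

Now define

$$
\Psi(s)=\int_{\Diamond^+}(\nabla\psi\cdot\nabla\eta_s+q_\psi\eta_s)\,d{\rm vol}_\gamma+\int_{\{z=0,\ y<s\}}e^uh_e\,ds_\gamma. \tag{22}
$$

By (21), $\Psi$ takes values in $C^{0,1-2/p}\subset c^{0,\alpha}$. It is smooth in all variables, with the $C^1$ norm on $\xi$, on the open set where $V_e\ne0$ on the rhombus.

At a vacuum, apply Green's formula with $\eta_s-\eta_{s'}$ for $0<s'<s<1$. This test function vanishes near both tips. Together with (20), it shows that $\arctan\xi'+\Psi$ is constant. So

$$
\mathcal F_2=\arctan\xi'+\Psi\ \in\ c^{0,\alpha}/\mathbb R,
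$$

with one component for each rhombus, vanishes on vacua.

The derivative of the first term is $\delta\xi\mapsto\delta\xi'/(1+\xi'^2)$. It is an isomorphism onto $c^{0,\alpha}/\mathbb R$, because the free constant is fixed by $\int_0^1\delta\xi'=0$. The derivative $D_\xi\Psi$ is compact, as before.

*The reduction.* Up to compact operators, $D_{(X,\xi)}\mathcal F$ is triangular with invertible diagonal entries. The remaining variables $t,\tau,H^2$ are finite in number. So $D\mathcal F$ is Fredholm.

Let $\Pi$ be a bounded projection onto its range at the given vacuum. By the implicit function theorem, $M=\{\Pi\mathcal F=0\}$ is locally a manifold of dimension $\dim\ker D\mathcal F$. It is analytic when $\mathcal F$ is, and it contains all nearby vacua. ∎

*Proof of Theorem 2.* In each chart, consider the vacua that have the property in Lemma 2. By separability, countably many of their neighbourhoods cover them. So countably many finite-dimensional manifolds $M_i$ contain a representative of every regular compact vacuum.

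On a chart set $T(x)=-E_0(x)/E_1(x)$. At a vacuum with $H=0$, Lemma 1 gives $E=0$ and $d_xE=0$. Hence

$$
T=\tau,\qquad dT=-\frac{dE_0+\tau\,dE_1}{E_1}=0 .
$$

Thus $\tau$ is a critical value of $T|_{M_i}$ for some $i$.

The critical values of a $C^\infty$ function on a finite-dimensional manifold have Hausdorff dimension zero [18]. An analytic function has finitely many critical values on each compact set [19]. Taking the union over $i$ proves both statements. ∎

### D. Sharpness

We start from the cut-off network of [5], lifted to the torus. Let $W=W_1(y)+W_2(z)$ be positive, periodic and piecewise linear. Take $U=N=0$ and

$$
ds^2=W^{1/2}(\eta_{\mu\nu}dx^\mu dx^\nu+dy^2+dz^2),\qquad\phi=\tfrac{\sqrt5}2\ln W,\qquad V_i=v_i\,e^{-\sqrt5\phi/2},
$$

where $-v_i\neq0$ is the jump in the slope of $W$ at the $i$-th brane. This is a regular compact vacuum.

Add canonical scalars $\sigma$, and replace $v_1$ by $v_1+\tau-\Xi(\sigma)$. If $\sigma_0$ is a critical point of $\Xi$, the same solution with $\sigma\equiv\sigma_0$ is a flat vacuum for $\tau=\Xi(\sigma_0)$. So every critical value of $\Xi$ is an allowed value of $\tau$.

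- For the analytic function $\Xi=\sigma_1-\sin\sigma_1+\sqrt2(\sigma_2-\sin\sigma_2)$, the critical values are $2\pi(\mathbb Z+\sqrt2\,\mathbb Z)$. They are dense, so "countable" cannot be replaced by "discrete".
- Let $\Xi'\ge0$ be smooth and vanish exactly on a Cantor set. Then $\Xi$ is strictly increasing and has uncountably many critical values. So countability fails for general smooth couplings.
- For every finite $k$, Whitney constructed a $C^k$ function on $\mathbb R^{k+1}$ that is non-constant on a connected set of critical points [20]. With this $\Xi$, the network has regular compact flat vacua for a whole interval of $\tau$. So no fixed finite number of derivatives suffices in Theorem 2.

## V. Networks with de Sitter Brane Intersections

The value of $H$ changes when $A$ is shifted by a constant. The invariant quantity is the four-dimensional vacuum energy in Planck units,

$$
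\rho=3H^2/M_{pl}^2 .
$$

**Theorem 3.** *Consider the regular compact vacua of any model, with $H^2$ of either sign.*

*(a) For each fixed $\rho$, the set of $\tau$ admitting such a vacuum has Hausdorff dimension zero.*

*(b) For each fixed $\tau$, the set of values of $\rho$ has Hausdorff dimension zero.*

*Both sets are countable if the couplings are analytic.*

*Proof.* By Lemma 1, a vacuum satisfies $E=\rho P^2$ and $d_xE=2\rho P\,dP$. For (a), the function $(\rho P^2-E_0)/E_1$ therefore equals $\tau$ and is stationary at each vacuum with the given $\rho$. For (b), the function $(E_0+\tau E_1)/P^2$ equals $\rho$ and is stationary at each vacuum with the given $\tau$. Restrict these functions to the manifolds $M_i$ and argue as in Theorem 2. ∎

In particular, $\rho$ cannot vary continuously at fixed couplings, however many moduli the network has.

The de Sitter intersection of [5] lies outside this theorem, since it is non-compact. Although it is described there as free of singularities, it is incomplete. Its warp factor is Gaussian in the conformal coordinates, so coordinate infinity is at finite proper distance. The scalar curvature $|\nabla\phi|^2+3U\simeq-15H^2\phi\,e^{\phi}$ diverges there.

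## VI. Conclusion

The fine-tuning that Jiang and Li found in one rectangular network is present in every regular compact network of the theory (1). This includes the flux models with conical 3-branes [6], for any number of branes and without axial symmetry. Obtaining any prescribed de Sitter or anti-de Sitter vacuum energy exactly requires a tuning as well. Without flux, and with non-negative potential and tensions, a non-compact bulk does not help, because a flat vacuum with a 4-brane is then singular.

These results concern classical two-derivative gravity. They allow a dense set of vacuum energies, as in a landscape. They do not cover non-compact networks with negative tensions, negative bulk potential or flux, nor horizons where the warp factor vanishes.
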